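# From the Boltzmann–Poisson system to the energy-transport equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the energy-transport model of semiconductors as the diffusion limit of the Boltzmann–Poisson system with elastic, electron–electron and inelastic collisions and a parabolic band. All finite-energy weak solutions whose data approach a local Fermi–Dirac state converge strongly, together with their particle and entropy currents, for as long as the limit system has a classical solution. No smallness, regularity or nondegeneracy is required of the kinetic solutions. The proof uses a Helmholtz free energy with a velocity-dependent temperature, together with pointwise bounds and weak compactness of the fluxes drawn from its dissipation.

## 1 Introduction

We study the Boltzmann–Poisson system for electrons in the diffusive scaling

$$
\begin{cases}\varepsilon^2\partial_tf+\varepsilon\,(v\cdot\nabla_xf-\nabla U\cdot\nabla_vf)=Q_0(f)+\kappa_\varepsilon Q_1(f)+\varepsilon^2Q_2(f),\\[2pt] -\Delta U=\rho_f-n(x),\end{cases}\qquad t\ge0,\ x\in\mathbb T^3,\ v\in\mathbb R^3.\tag{1}
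$$

Here $f=f_\varepsilon(t,x,v)\in[0,1]$ is the occupation number, $\varepsilon$ is the mean free path and $n$ is a smooth doping profile. The initial datum $f^0_\varepsilon$ has finite energy and satisfies $\iint f_\varepsilon^0=\int n$. We write

$$e=\tfrac12|v|^2,\qquad\langle v\rangle=(1+|v|^2)^{1/2},\qquad\rho_f=\int f\,dv,\qquad E_f=\int ef\,dv,$$

and $\bar f(v)$ is the mean of $f$ over the sphere of radius $|v|$.

Elastic scattering by the lattice is described by

$$Q_0(f)=\nu(v)(\bar f-f),\qquad\nu\text{ radial and Lipschitz},\quad\nu(v)\ge c|v|,\quad c>0.\tag{2}$$

Collisions between electrons are described by

$$Q_1(f)=\int_{\mathbb R^3\times\mathbb S^2}B\,\big(f'f_*'(1-f)(1-f_*)-ff_*(1-f')(1-f_*')\big)\,dv_*\,d\sigma.\tag{3}$$

As usual, $z=v-v_*$, $v'=\frac12(v+v_*+|z|\sigma)$ and $v_*'=\frac12(v+v_*-|z|\sigma)$. We set $[\psi]=\psi+\psi_*-\psi'-\psi_*'$. The kernel $B$ depends on $|z|$ and $z\cdot\sigma$, and

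$$B>0\ \text{ a.e.},\qquad\int_{\mathbb S^2}B\,d\sigma\le C\langle z\rangle^{-1}.\tag{4}$$

This includes the Born cross-section of the screened Coulomb potential, $B=|z|\,(\langle v-v'\rangle^{-2}-\langle v-v_*'\rangle^{-2})^2$.

Inelastic scattering by phonons is described by

$$Q_2(f)=\int\big(p(\tilde v,v)\tilde f(1-f)-p(v,\tilde v)f(1-\tilde f)\big)\,d\tilde v,\qquad0\le p\le C\,\mathbf 1_{|e-\tilde e|\le\omega}.\tag{5}$$

It supplies energy at the rate $\mathcal W(f)=\iint p(v,\tilde v)f(1-\tilde f)(\tilde e-e)\,dv\,d\tilde v$. Finally we assume

$$\kappa_\varepsilon\to\kappa\in[0,\infty),\qquad\kappa_\varepsilon/\varepsilon^2\to\infty.\tag{6}$$

A *weak solution* is a distributional solution $f\in C([0,\infty);L^1)$ with $0\le f\le1$, whose energy is locally bounded in time and satisfies

$$\mathcal E(t):=\int E_f\,dx+\frac12\int|\nabla U|^2dx\le\mathcal E(0)+\int_0^t\!\!\int\mathcal W(f)\qquad\text{for all }t\ge0.\tag{7}$$

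Such solutions exist for all the data above (Appendix C).

### 1.1 The macroscopic limit

The operators $Q_0$ and $Q_1$ conserve mass and energy, and $Q_0$ destroys momentum. One therefore expects $f\approx M+\varepsilon mg$, with $g$ odd in $v$ and

$$M=\frac1{1+\exp(-h_M)},\qquad h_M=\frac{\mu(t,x)-e}{\theta(t,x)},\qquad m=m_M=M(1-M).$$

Let $V$ be the limit potential, $\phi=\mu+V$ and $\mathcal T=v\cdot\nabla_x-\nabla V\cdot\nabla_v$. With $W_M=MM_*(1-M')(1-M_*')$, define

$$\mathcal L_Mg=\nu g+\kappa\,\mathcal C_Mg,\qquad\mathcal C_Mg=\frac1m\int BW_M[g]\,dv_*\,d\sigma.$$

The terms of order $\varepsilon$ in (1) give the cell problem, solved in Appendix B,

$$\mathcal L_Mg=-r,\qquad r:=\mathcal Th_M=\theta^{-1}v\cdot(\nabla\phi-h_M\nabla\theta).\tag{8}$$

At the next order, the moments against $1$ and $e$ give

$$\int\ell\,\big(\partial_tM+\mathcal T(mg)-Q_2(M)\big)\,dv=0\qquad\text{for all }\ell\in\operatorname{span}(1,e).\tag{9}$$

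Together with the Poisson equation, this is the *energy-transport system*

$$\partial_t\rho_M+\operatorname{div}J=0,\qquad\partial_tE_M+\operatorname{div}S=-J\cdot\nabla V+\mathcal W(M),\qquad-\Delta V=\rho_M-n.\tag{10}$$

Its currents are

$$\begin{pmatrix}J\\S\end{pmatrix}=\int\begin{pmatrix}1\\e\end{pmatrix}v\,mg\,dv=-L\begin{pmatrix}\nabla(\mu/\theta)+\nabla V/\theta\\\nabla(-1/\theta)\end{pmatrix},\qquad L_{ij}=\int m\,e^iv_1\,\mathcal L_M^{-1}(e^jv_1)\,dv,\quad i,j\in\{0,1\}.$$

Let $s(y)=y\log y+(1-y)\log(1-y)$.

**Theorem 1 (Limit $\varepsilon\to0$).** *Assume (2)–(6). Let $(\mu,\theta,V)\in C^2([0,T]\times\mathbb T^3)$, with $\theta>0$, solve (10). Let $f_\varepsilon$ be any weak solutions of (1) such that $\|\langle v\rangle^2(f^0_\varepsilon-M(0))\|_{L^1_{x,v}}\to0$. Then*

$$\sup_{0\le t\le T}\Big(\|\langle v\rangle^2(f_\varepsilon-M)(t)\|_{L^1_{x,v}}+\|\nabla(U_\varepsilon-V)(t)\|_{L^2_x}\Big)\to0.$$

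*Moreover, the particle and entropy currents converge strongly in $L^1((0,T)\times\mathbb T^3)$:*

$$\frac1\varepsilon\int vf_\varepsilon\,dv\to J,\qquad-\frac1\varepsilon\int v\,s(f_\varepsilon)\,dv\to\frac{S-\mu J}\theta.$$

**Remark 2.**

- The last two limits are the coupled laws of Ohm and Fourier. The variations of $\mu$ and $\theta$ may be arbitrarily large.
- The matrix $L$ is symmetric, positive definite and smooth in $(\mu,\theta)$. Thus (10) is parabolic, and standard theory gives local classical solutions for smooth data with $\theta>0$.
- Condition (6) covers the two usual scalings, $\kappa_\varepsilon=1$ and $\kappa_\varepsilon=\varepsilon$. When $\kappa=0$ we have $L_{ij}=\frac13\int m\,e^{i+j}|v|^2\nu^{-1}dv$.

### 1.2 Contents of the paper

Section 2 establishes a relative free energy inequality and the flux estimates. Section 3 proves Theorem 1, and Section 4 lists what remains open. The appendices contain elementary inequalities, the cell problem and the existence of weak solutions.

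### 1.3 Literature review and relevance of the model

**Energy-transport models.** System (10) is a standard model for hot electrons in devices [15]. It was obtained by asymptotic expansion by Ben Abdallah, Degond and Génieys [2] for $\kappa_\varepsilon=1$. Weaker electron–electron collisions were treated formally in [1, 5]. For $\kappa_\varepsilon=\varepsilon$ and a parabolic band, Hu and Wang [14] record the rigorous justification as an open question. Theorem 1 answers it for classical solutions of (10), under (2)–(5).

**Convergence results.** The closest result is that of Ben Abdallah, Desvillettes and Génieys [3], for $\kappa_\varepsilon=1$ and a bounded Brillouin zone. It assumes that the $f_\varepsilon$ stay uniformly away from $0$ and $1$. That bound is not derived from the data, and for a parabolic band it is incompatible with finite mass. Theorem 1 needs no such hypothesis. On the other hand, [3] allows general bands and weak limit solutions, so neither statement contains the other.

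Génieys [13] treats the linearized equation without field. Esposito, Garrido, Lebowitz and Marra [11] treat classical hard spheres among fixed scatterers, without field. They assume small macroscopic gradients and construct solutions near a third-order Hilbert expansion. Large-data limits with a Poisson field are known when a thermal bath fixes the temperature [17]. For weak solutions of the Boltzmann–Fermi–Dirac equation, acoustic and Stokes–Fourier limits of small fluctuations are obtained in [18].

**Free energy and flux estimates.** Our starting point is an idea of Elbar, Mason, Perthame and Skrzeczkowski [8], developed there for a Vlasov–Cahn–Hilliard equation. They split the flux according to the size of the logarithm in the free energy dissipation. One part is $O(\varepsilon)$. The other is bounded pointwise by the square root of the dissipation and is weakly compact. Lemma 7 adapts this splitting to Pauli collisions and to fluxes with logarithmic weights.

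The new difficulty is that the temperature is unknown, while weak solutions give no control of the energy flux $\int ve f\,dv$. We use the relative entropy method [19] and put the temperature on the entropy rather than its inverse on the energy, as Feireisl and Novotný [12] do for fluids. We add correctors in the manner of perturbed test functions [10]. A corrector linear in $f$ would bring back the cubic moment. We therefore correct the temperature itself, by $-\varepsilon v\cdot\nabla\theta/\nu$, which amounts to reading it one mean free path upstream. The coefficient of the kinetic energy then stays constant, and the global inequality (7) is enough.

## 2 Entropy, free energy and uniform estimates

From now on $(\mu,\theta,V)$ is the solution in Theorem 1, and $\varepsilon$ is small. Constants depend on this solution, on $T$, on (2)–(6) and on a bound for $\mathcal E(0)$. We put $h=s'(f)$ and $\bar h=s'(\bar f)$, with the convention $0\cdot\infty=0$. The relative entropy and the relative Helmholtz free energy are

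$$\eta(f|M)=\int\big(s(f)-s(M)-h_M(f-M)\big)\,dv,\qquad\mathcal F(t)=\int\theta\,\eta(f|M)\,dx+\frac12\int|\nabla(U-V)|^2dx.$$

Each collision operator has the form $Q_i=G_i(1-f)-A_if$ with $G_i,A_i\ge0$. In particular $G_0=\nu\bar f$ and $A_0=\nu(1-\bar f)$. The next two lemmas are proved in Appendices A and B.

**Lemma 3 (Elementary estimates).** *Let $0\le f(v)\le1$, $E_f<\infty$ and $\eta=\eta(f|M)$. Then:*

- **(A)** $\int f^{9/10}dv\le CE_f^{3/5}$ *and* $\int_{|v|>R}|v|f^{9/10}dv\le CE_f^{9/10}R^{-1/2}$;
- **(B)** $\int Bf_*^{9/10}dv_*d\sigma\le CE_f^{2/5}$ *for every $v$;*
- **(C)** $\int(G_i+A_if^{9/10})\,dv\le C(1+E_f)$ *for $i=0,1,2$, and* $|\mathcal W(f)|\le C\int\langle v\rangle f\,dv$;
- **(D)** $2\|f-M\|_{L^2_v}^2\le\eta$ *and* $\int\langle v\rangle^2|f-M|\,dv\le C(\eta^{1/2}+\eta)$, *so that* $E_f\le C(1+\eta)$;
- **(E)** $\int(1+|v|^{-1})\big(|s(f)-s(M)|+|f-M|\big)\,dv\le C(\eta^{1/2}+\eta^{3/5})$.

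**Lemma 4 (Correctors).** *Problem (8) has a unique solution with $|g|\le C\langle v\rangle^2$. The functions*

$$w=-\frac{v\cdot\nabla\theta}\nu,\qquad\chi=\theta g+h_Mw$$

*are odd in $v$ and of class $C^1$ from $[0,T]\times\mathbb T^3$ to $L^\infty_v$. They satisfy $|\nabla_vw|+|\nabla_v\chi|\le C(1+|v|^{-1})$.*

By (7), (C) and Gronwall's lemma, $\mathcal E\le C$ on $[0,T]$. Since $|s(f)|\le Cf^{9/10}$, (A) gives $\mathcal F\le C$. It also shows that $\rho_f$ is bounded in $L^\infty_tL^{5/3}_x$, so $\nabla U$ is bounded in $L^\infty_tW^{1,5/3}_x\subset L^\infty_tL_x^{5/2}$. The corrected temperature $\Theta=\theta+\varepsilon w$ lies between two positive constants.

We treat the two leading collision operators in the same way, with the notation

$$\begin{aligned}d\lambda_0&=\nu\,dv,&a_0&=\bar f(1-f),&b_0&=f(1-\bar f),\\ d\lambda_1&=\tfrac14B\,dv\,dv_*\,d\sigma,&a_1&=f'f_*'(1-f)(1-f_*),&b_1&=ff_*(1-f')(1-f_*'),\end{aligned}$$

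$$q_i=\frac{a_i-b_i}\varepsilon,\qquad D_i(f)=\int(a_i-b_i)\log\frac{a_i}{b_i}\,d\lambda_i.$$

Let $\mathcal X$ be the set of functions $0\le f(v)\le1$ such that $E_f<\infty$ and $|h|\,(G_i(1-f)+A_if)\in L^1_v$ for $i=0,1,2$. For $f\in\mathcal X$, the functions $a_i$ and $b_i$ vanish on the same set, up to a null set. The usual symmetrizations involve only absolutely convergent integrals and give

$$\int hQ_i\,dv=-D_i\quad(i=0,1),\qquad\int(wh-\chi)Q_1\,dv=\varepsilon\int q_1[wh-\chi]\,d\lambda_1.\tag{11}$$

We introduce the currents

$$J_f=\frac1\varepsilon\int vf\,dv,\qquad\Phi_f=\frac1\varepsilon\int v\,s(f)\,dv,\qquad\Phi=\int v\,h_Mmg\,dv=\frac{\mu J-S}\theta.$$

For fixed $(t,x)$ and $f\in\mathcal X$, we define

$$\begin{aligned}\mathcal G_\varepsilon(t,x;f)={}&-\frac\theta{\varepsilon^2}(D_0+\kappa_\varepsilon D_1)+\int q_0(wh-\chi)\,d\lambda_0+\kappa_\varepsilon\int q_1[wh-\chi]\,d\lambda_1\\&+\nabla\theta\cdot\Phi_f-\nabla\phi\cdot J_f+\mathcal P_\varepsilon(f)+\mathcal Z(f),\end{aligned}\tag{12}$$

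where

$$\mathcal P_\varepsilon(f)=\int(\Theta h-\varepsilon\chi)Q_2(f)\,dv+\mathcal W(f),$$

$$\mathcal Z(f)=\int\Big((\partial_t\theta+\mathcal Tw)\big(s(f)-s(M)\big)-(\partial_t\mu+\mathcal T\chi)(f-M)+\theta\,mgr\Big)\,dv.$$

**Theorem 5 (Free energy inequality).** *Every weak solution satisfies $f(t,x,\cdot)\in\mathcal X$ for a.e. $(t,x)$. For all $t\le T$,*

$$\mathcal F(t)\le\mathcal F(0)+C\varepsilon+C\int_0^t\mathcal F+\int_0^t\!\!\int\mathcal G_\varepsilon(f).$$

The proof combines (7) with a weighted entropy relation. We write $\mathcal T_U=v\cdot\nabla_x-\nabla U\cdot\nabla_v$ and $Q^\varepsilon=\varepsilon^{-2}(Q_0+\kappa_\varepsilon Q_1)+Q_2$.

**Proposition 6 (Entropy relation).** *We have $f(t,x,\cdot)\in\mathcal X$ a.e., and*

$$\iint\Theta s(f)\,\Big|_0^t=\int_0^t\!\!\iint\Big(s(f)\,(\partial_t+\varepsilon^{-1}\mathcal T_U)\Theta+\Theta\,h\,Q^\varepsilon(f)\Big).$$

*The same identity holds with $(\Theta,s(f),h)$ replaced by $(\phi+\varepsilon\chi,f,1)$.*

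*Proof.* By (C), $Q^\varepsilon(f)\in L^1$. A bounded solution of a transport equation with an integrable source and a divergence-free field in $L^1_tW^{1,1}_{\rm loc}$ obeys the chain rule for $C^1$ functions [6]. We apply this to $s_k(y)=\int_0^y\max(-k,\min(s',k))$, which satisfies $|s_k(y)|\le Cy^{9/10}$.

We test with $\Theta$, cut off near $v=0$ and for large $v$. The cut-offs can be removed by (A) and Lemma 4, since $|\nabla U|\,E_f^{3/5}$ is integrable. This proves the identity with $s_k$ in place of $s$. The second assertion follows in the same way.

Let $k\to\infty$. The terms without collisions converge by dominated convergence. Distinguishing the sign of $h$, we find

$$(hQ_i)_+\le|h|\min\big(G_i(1-f),A_if\big)+G_i+CA_if^{9/10}\le2G_i+CA_if^{9/10},\tag{13}$$

and the right-hand side is integrable. The function $s_k'(f)$ has the sign of $h$, and its modulus increases to $|h|$. Monotone convergence therefore gives $hQ_i\in L^1$ for each $i$, as well as the identity. Finally,

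$$|h|\big(G_i(1-f)+A_if\big)=|hQ_i|+2|h|\min\big(G_i(1-f),A_if\big)$$

is integrable by (13). ∎

*Proof of Theorem 5.* Set $P=\int((\mu-e)M-\theta s(M))\,dv$. The Poisson equation gives

$$\mathcal F+\varepsilon\iint\big(ws(f)-\chi f\big)=\mathcal E+\iint\big(\Theta s(f)-(\phi+\varepsilon\chi)f\big)+\int\Big(P+nV+\frac12|\nabla V|^2\Big).$$

The left-hand side is $\mathcal F+O(\varepsilon)$. The last integral has time derivative $\iint(M\partial_t\phi-s(M)\partial_t\theta)$.

We apply (7) and Proposition 6 to the other two terms. By (11) and $\int Q_i\,dv=0$, the collisions produce the first line of (12) and $\mathcal P_\varepsilon$. The transport terms of order $1/\varepsilon$ produce $\nabla\theta\cdot\Phi_f-\nabla\phi\cdot J_f$. The terms containing $\varepsilon\partial_tw$ and $\varepsilon\partial_t\chi$ are $O(\varepsilon)$. There remains the time integral of

$$I=\iint\Big(\partial_t\theta\,(s(f)-s(M))-\partial_t\phi\,(f-M)+s(f)\,\mathcal T_Uw-f\,\mathcal T_U\chi\Big).$$

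Integrating by parts and using $\chi-h_Mw=\theta g$, we have

$$\iint\big(s(M)\mathcal Tw-M\mathcal T\chi\big)=\iint\theta\,mgr,\qquad\int\big(s(M)\nabla_vw-M\nabla_v\chi\big)\,dv=-J.$$

Set $Y=\int\big((s(f)-s(M))\nabla_vw-(f-M)\nabla_v\chi\big)dv$. Since $\mathcal T_U=\mathcal T-\nabla(U-V)\cdot\nabla_v$, we obtain

$$I=\int\mathcal Z(f)-\int\partial_tV\,(\rho_f-\rho_M)+\int\nabla(U-V)\cdot J-\int\nabla(U-V)\cdot Y.$$

The second and third terms cancel, because $\operatorname{div}J=-\partial_t\rho_M=\Delta\partial_tV$. By (E) and $\mathcal F\le C$,

$$\|Y\|_{5/3}+\|\rho_f-\rho_M\|_{5/3}\le C(\mathcal F^{1/2}+\mathcal F^{3/5})\le C\mathcal F^{1/2}.$$

As $\|\nabla(U-V)\|_{5/2}\le C\|\rho_f-\rho_M\|_{5/3}$, the last term of $I$ is at most $C\mathcal F$. ∎

It remains to estimate $\mathcal G_\varepsilon$, which depends on a function of $v$ alone. The main tool is the following version of the splitting of [8].

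**Lemma 7 (Pointwise estimate and weak compactness of the fluxes).** *On a $\sigma$-finite measure space, let $a,b$ take values in $[0,1]$ and vanish on the same set. Put $d=(a-b)\log(a/b)$. Call $\psi$ tame if $|\psi|\le C(1+\log\frac1{ab})$.*

*(i) For tame $\psi$,*

$$\int|a-b||\psi|\le C\int d+C\Big(\int d\Big)^{1/2}\Big(\int(a+b)^{9/10}\Big)^{1/2}.$$

*(ii) Let $a^j,b^j\to W>0$ a.e. and $\int d^j=O(\varepsilon_j^2)$, with $\varepsilon_j\to0$. Suppose that $(a^j+b^j)^{9/10}$ is dominated by a sequence converging in $L^1$. Then, along a subsequence, there is $q$ such that*

$$\int\frac{q^2}W\le\liminf\frac1{\varepsilon_j^2}\int d^j,\qquad\int\frac{a^j-b^j}{\varepsilon_j}\,\psi^j\to\int q\psi$$

*whenever the $\psi^j$ are uniformly tame and $\psi^j\to\psi$ a.e.*

*Proof.* Let $y=\max(a,b)$ and $\tau=1+\log(1/y)$. Then $|\psi|\le C(|\log(a/b)|+2\tau)$. On $\Omega=\{|\log(a/b)|>\tau\}$ this gives $|a-b||\psi|\le Cd$.

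Outside $\Omega$ we write $|a-b|=\sqrt{d\Lambda}$, where $\Lambda\le y$ is the logarithmic mean of $a$ and $b$. There we have

$$\sqrt\Lambda\,|\psi|\le C\sqrt y\,\tau\le Cy^{9/20}.$$

The Cauchy–Schwarz inequality proves (i).

In (ii), the set $\Omega^j$ contributes $O(\varepsilon_j)$. The functions $\xi^j=\operatorname{sign}(a^j-b^j)\sqrt{d^j}/\varepsilon_j$ are bounded in $L^2$, and we extract a weak limit $\xi$. The functions $\sqrt{\Lambda^j}\,\psi^j(1-\mathbf 1_{\Omega^j})$ converge a.e. to $\sqrt W\psi$. By the last display and dominated convergence, they also converge in $L^2$. We take $q=\sqrt W\xi$. ∎

To measure the error in the currents, we set

$$\Upsilon(f)=\min(y,y^2),\qquad y=|J_f-J|+|\Phi_f-\Phi|.$$

**Proposition 8 (Uniform estimate).** *There are $c_1,C_1>0$ such that, for all $(t,x)$ and $f\in\mathcal X$,*

$$\mathcal G_\varepsilon(f)+\Upsilon(f)\le-\frac{c_1}{\varepsilon^2}(D_0+\kappa_\varepsilon D_1)+C_1\big(1+\eta(f|M)\big).$$

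*Proof.* The difference quotient $h^\sharp=(s(f)-s(\bar f))/(f-\bar f)$ lies between $h$ and $\bar h$. We set $h^\sharp=h$ where $f=\bar f$. Radial functions carry no current, so

$$J_f=-\int q_0\,\frac v\nu\,d\lambda_0,\qquad\Phi_f=-\int q_0\,h^\sharp\,\frac v\nu\,d\lambda_0.\tag{14}$$

Now $a_0b_0=f(1-f)\bar f(1-\bar f)$, and $a_1b_1$ is the product of the values of $f(1-f)$ at the four velocities. Hence $v/\nu$, $h^\sharp v/\nu$ and $wh-\chi$ are tame for $(a_0,b_0)$, and $[wh-\chi]$ is tame for $(a_1,b_1)$.

By (A) and (B), $\int(a_i+b_i)^{9/10}d\lambda_i\le C(1+E_f)$. Lemma 7(i) then bounds each of the corresponding integrals of $q_i$ by

$$C\frac{D_i}\varepsilon+C\frac{D_i^{1/2}}\varepsilon(1+E_f)^{1/2}.\tag{15}$$

Moreover, $\mathcal P_\varepsilon\le C(1+E_f)$ by (13) and (C). The coefficients of $s(f)$ and $f$ in $\mathcal Z$ are $O(|v|+|v|^{-1})$, so $|\mathcal Z|\le C(1+E_f)$ by (A). Young's inequality and (D) conclude the proof. ∎

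## 3 The limit $\varepsilon\to0$

The constant term in Proposition 8 disappears in the limit.

**Proposition 9.** *There are $c_0,C_0>0$ such that*

$$\limsup_{\varepsilon\to0}\ \sup_{t,\,x,\,f\in\mathcal X}\Big(\mathcal G_\varepsilon(t,x;f)+c_0\Upsilon(f)-C_0\,\eta(f|M(t,x))\Big)\le0.$$

*Proof of Theorem 1.* The function $s$ is Hölder continuous with exponent $9/10$. Applying (A) to $|f_\varepsilon^0-M(0)|$ shows that $s(f^0_\varepsilon)\to s(M(0))$ in $L^1$ and that the initial densities converge in $L^{5/3}$. Thus $\mathcal E(0)$ is bounded and $\mathcal F(0)\to0$. Theorem 5 and Proposition 9 give

$$\mathcal F(t)+c_0\int_0^t\!\!\int\Upsilon(f_\varepsilon)\le o(1)+C\int_0^t\mathcal F,$$

uniformly for $t\le T$. By Gronwall's lemma, the left-hand side tends to $0$ uniformly. The first assertion follows from (D). The second follows from $y\le\Upsilon+\Upsilon^{1/2}$. ∎

We reduce Proposition 9 to three lemmas. They concern sequences $\varepsilon_j\to0$, $(t_j,x_j)\to(t,x)$ and $f_j\in\mathcal X$ such that

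$$\eta_j:=\eta\big(f_j|M(t_j,x_j)\big)\le\eta_0,\qquad D_0(f_j)+\kappa_{\varepsilon_j}D_1(f_j)=O(\varepsilon_j^2).\tag{16}$$

Macroscopic quantities without an index are evaluated at $(t,x)$.

For $\ell=\ell_0+\ell_1e$, let $|\ell|=|\ell_0|+|\ell_1|$, and define $N$ by $s'(N)=h_N:=h_M+\ell$. If $|\ell|\le\ell_*:=(2\max\theta)^{-1}$, then $N$ is a Fermi–Dirac distribution whose parameters lie in a fixed compact set. We put

$$g_N=g-\frac{w\ell}\theta=\frac{\chi-wh_N}\theta,\qquad r_N=r-\frac{\ell\,v\cdot\nabla\theta}\theta,$$

$$\mathcal B_N(u,u)=\int\nu m_Nu^2\,dv+\kappa\int W_N[u]^2\,d\lambda_1,\qquad\mathcal H(\ell)=\mathcal Z(N)+\theta\int\big(\ell\,Q_2(N)-m_Ng_Nr_N\big)\,dv.$$

**Lemma 10 (Local equilibrium).** *There are $\eta_0,C>0$, independent of the sequence, with the following property. Under (16), along a subsequence, $f_j$ and $\bar f_j$ converge a.e. to some $N$ as above, with $|\ell|\le\ell_*$ and $|\ell|^2\le C\liminf\eta_j$.*

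**Lemma 11 (Limit of the fluxes).** *Along a further subsequence there is an odd function $u$, with $\mathcal B_N(u,u)<\infty$, such that $J_{f_j}\to\int vm_Nu\,dv$ and $\Phi_{f_j}\to\int vh_Nm_Nu\,dv$. With $\tilde u=u-g_N$,*

$$\limsup\mathcal G_{\varepsilon_j}(t_j,x_j;f_j)\le-\theta\,\mathcal B_N(\tilde u,\tilde u)-\theta\int m_N\tilde u\,(\mathcal L_Ng_N+r_N)\,dv+\mathcal H(\ell).$$

**Lemma 12 (Cancellation).** *For $|\ell|\le\ell_*$ we have $|\mathcal L_Ng_N+r_N|\le C|\ell|\langle v\rangle^3$ and $|\mathcal H(\ell)|\le C|\ell|^2$.*

*Proof of Proposition 9.* Take $c_0\le1$ and $C_0\ge C_1(1+1/\eta_0)$. Suppose that the expression stays above some $\delta>0$ along a sequence. By Proposition 8, a subsequence satisfies (16), and the three lemmas apply.

Let $\beta^2=\int\nu m_N\tilde u^2dv\le\mathcal B_N(\tilde u,\tilde u)$. Recall that $1/\nu$ is locally integrable. By the Cauchy–Schwarz inequality, the limits of the currents differ from $J$ and $\Phi$ by at most $C(\beta+|\ell|)$. Hence

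$$\delta\le-\theta\beta^2+C|\ell|\beta+C|\ell|^2+Cc_0(\beta^2+|\ell|^2)-C^{-1}C_0|\ell|^2,$$

where $C$ does not depend on $c_0$, $C_0$ or the sequence. If $c_0$ is small and $C_0$ is large, the right-hand side is nonpositive. This is a contradiction. ∎

*Proof of Lemma 10.* By (6) and (16), both $D_0(f_j)$ and $D_1(f_j)$ tend to $0$. We have $(a-b)^2\le(a-b)\log(a/b)$ and $B>0$. After extraction, therefore, $f_j-\bar f_j\to0$ and $a_1-b_1\to0$ almost everywhere. The latter convergence persists when $f_j$ is replaced by $\bar f_j$.

Let $e_1,\dots,e_4$ be the energies of $v,v_*,v',v_*'$, so that $e_4=e_1+e_2-e_3$. The image of $|z|\,dv\,dv_*\,d\sigma$ under $(e_1,e_2,e_3)$ is a constant multiple of $\min_l\sqrt{e_l}\,de_1de_2de_3$ on $\{e_l>0\}$; see [9]. Write $\bar f_j=F_j(e)$, $H_j=s'(F_j)$ and $y_l=F_j(e_l)$. Then

$$\Gamma_j:=y_3y_4(1-y_1)(1-y_2)-y_1y_2(1-y_3)(1-y_4)\to0\qquad\text{a.e.}$$

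When $y_2,y_3,y_4\in(0,1)$, we can factor

$$\Gamma_j=\big(y_3y_4(1-y_2)+y_2(1-y_3)(1-y_4)\big)(y^*-y_1),\qquad s'(y^*)=H_j(e_3)+H_j(e_4)-H_j(e_2).\tag{17}$$

*Step 1: a bound on $(0,1)$.* Let $k=1+\max|h_M|$, where the maximum is over all $(t,x)$ and $e\le1$. By (D) and Jensen's inequality, $\|\bar f_j-M(t_j,x_j)\|_{L^2_v}^2\le\eta_0$. If $\eta_0$ is small, the set $Z_j=\{e\in(0,1):|H_j|>k\}$ thus has measure at most $1/100$.

For $e_1\in(0,1)$, the set $R(e_1)=\{(e_2,e_3):e_2,e_3,e_4\in(0,1)\}$ has area at least $1/2$. On a subset of area at least $1/4$, none of $e_2,e_3,e_4$ belongs to $Z_j$. If $|H_j(e_1)|>3k+1$, then (17) gives $|\Gamma_j|\ge c(k)>0$ on that subset. Hence the measure of $\{e\in(0,1):|H_j|>3k+1\}$ tends to $0$.

*Step 2: convergence on $(0,1)$.* Let $\hat H_j$ be $H_j$ truncated at $\pm(3k+1)$. By Step 1 and (17),

$$\hat H_j(e_1)+\hat H_j(e_2)-\hat H_j(e_3)-\hat H_j(e_4)\to0\qquad\text{in }L^1\big(\{0<e_l<1\}\big).$$

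We average over $R(e_1)$, where $e_3$ and $e_4$ play symmetric roles. This gives, in $L^1(0,1)$,

$$\hat H_j(e_1)=\frac1{|R(e_1)|}\int_{R(e_1)}\big(2\hat H_j(e_3)-\hat H_j(e_2)\big)\,de_2\,de_3+o(1).$$

The averages are uniformly bounded and uniformly Lipschitz in $e_1$. Along a subsequence, $H_j$ therefore converges a.e. on $(0,1)$ to a Lipschitz function $H$ with $|H|\le3k+1$. It satisfies $H(e_1)+H(e_2)=H(e_3)+H(e_4)$, so it is affine. We write $H=h_M+\ell$.

*Step 3: all energies.* Suppose that $H_j\to H$ a.e. on $(0,A)$. For $e_1<2A$, the pairs $(e_2,e_3)$ with $e_2,e_3,e_4\in(0,A)$ form a set of positive area. By (17), $H_j\to H$ a.e. on $(0,2A)$. By induction, $\bar f_j\to N$ and $f_j\to N$ almost everywhere.

Since $|H|\le3k+1$ on $(0,1)$, (D) and Fatou's lemma give

$$c|\ell|^2\le2\int_{e<1}|N-M|^2dv\le\liminf\eta_j\le\eta_0,$$

where $c$ does not depend on $\eta_0$. Decreasing $\eta_0$ ensures $|\ell|\le\ell_*$. ∎

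*Proof of Lemma 11.* The energies $E_{f_j}$ are bounded by (D). By (A), $f_j^{9/10}$ and $\bar f_j^{\,9/10}$ converge to $N^{9/10}$ in $L^1((|v|+|v|^{-1})dv)$. By (4), $(f_jf_{j*})^{9/10}$ and $(f_j'f_{j*}')^{9/10}$ converge in $L^1(\lambda_1)$.

*Elastic terms.* Lemma 7(ii) applies to $(a_0,b_0)$ with $W=m_N$. We write the limit flux as $-m_Nu^0$, and let $u$ be the odd part of $u^0$. Then $\liminf\varepsilon_j^{-2}D_0\ge\int\nu m_Nu^2$. By (14) and parity, the currents have the stated limits. Also

$$\int q_0(wh-\chi)\,d\lambda_0\to\theta\int\nu m_Nug_N\,dv,\qquad\nabla\theta\cdot\Phi_{f_j}-\nabla\phi\cdot J_{f_j}\to-\theta\int m_Nur_N\,dv.$$

*Electron–electron terms.* If $\kappa=0$, we discard the nonpositive term $-\theta\kappa_\varepsilon D_1/\varepsilon^2$. By (15) and (16), the term containing $q_1$ is $O(\varepsilon_j+\kappa_{\varepsilon_j}^{1/2})$.

If $\kappa>0$, Lemma 7(ii) applies to $(a_1,b_1)$ with $W=W_N$ and yields a limit flux $q$. We identify its odd part under the reflection $(v,v_*,\sigma)\mapsto(-v,-v_*,-\sigma)$. Let $\Psi$ be odd, with $\Psi$ and $B\Psi$ bounded. Assume that $\Psi$ is supported in a compact set where none of the four velocities vanishes.

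The function $(a_1-b_1)(\bar f_j)$ is even, so it is orthogonal to $\Psi$. Moreover,

$$\frac{(a_1-b_1)(f_j)-(a_1-b_1)(\bar f_j)}{\varepsilon_j}$$

is a linear combination of the values of $(f_j-\bar f_j)/\varepsilon_j$ at the four velocities. Its coefficients are bounded and converge a.e. to the partial derivatives of the polynomial $a_1-b_1$ at $N$.

The sequence $(f_j-\bar f_j)/\varepsilon_j$ is bounded in $L^2(\nu\,dv)$, hence converges weakly there to $m_Nu^0$. The collision symmetries preserve $dv\,dv_*\,d\sigma$, so each of the four values converges weakly in $L^2$ on the support of $\Psi$. The differential of $a_1-b_1$ at $N$ maps $m_Nu^0$ to $-W_N[u^0]$. Thus the odd part of $q$ is $-W_N[u]$. Since $W_N$ is even and $[g_N]$ is odd,

$$\liminf\frac{D_1}{\varepsilon_j^2}\ge\int W_N[u]^2d\lambda_1,\qquad\int q_1[wh-\chi]\,d\lambda_1\to\theta\int W_N[u][g_N]\,d\lambda_1.$$

*Remaining terms.* The coefficients of $\mathcal Z$ are uniformly $O(|v|+|v|^{-1})$, so $\mathcal Z(t_j,x_j;f_j)-\mathcal Z(t_j,x_j;N)\to0$. An integration by parts in $v$ shows that $\mathcal Z(\cdot\,;N)$ is continuous in $(t,x)$.

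Next, $Q_2(f_j)\to Q_2(N)$ a.e. and in $L^1$, and $\mathcal W(f_j)\to\mathcal W(N)$. By (13), the integrands $\Theta hQ_2(f_j)$ are bounded above by $C(G_2(f_j)+\langle v\rangle f_j^{9/10})$, which converges in $L^1$. Fatou's lemma and $\theta h_M=\mu-e$ give

$$\limsup\mathcal P_{\varepsilon_j}(f_j)\le\int(\theta h_N+e)\,Q_2(N)\,dv=\theta\int\ell\,Q_2(N)\,dv.$$

Collecting these limits, we obtain

$$\limsup\mathcal G_{\varepsilon_j}\le-\theta\mathcal B_N(u,u)+\theta\mathcal B_N(u,g_N)-\theta\int m_Nur_N+\mathcal Z(N)+\theta\int\ell\,Q_2(N).$$

To conclude, substitute $u=g_N+\tilde u$ and use $\mathcal B_N(\tilde u,g_N)=\int m_N\tilde u\,\mathcal L_Ng_N\,dv$. ∎

*Proof of Lemma 12.* By (8),

$$\mathcal L_Ng_N+r_N=\kappa(\mathcal C_N-\mathcal C_M)g-\theta^{-1}\mathcal L_N(w\ell)-\theta^{-1}\ell\,v\cdot\nabla\theta.$$

The first bound follows from (18) in Appendix B.

Thanks to the Gaussian decay of $N$, the function $\mathcal H$ has uniformly bounded second derivatives on $\{|\ell|\le\ell_*\}$. Clearly $\mathcal H(0)=0$, so it suffices to show that $\mathcal H'(0)=0$. The first variations of $N$, $s(N)$ and $m_N$ are $m\ell$, $h_Mm\ell$ and $(1-2M)m\ell$. Therefore

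$$\begin{aligned}\mathcal H'(0)\ell={}&\int m\ell\,\big(h_M\partial_t\theta-\partial_t\mu+h_M\mathcal Tw-\mathcal T\chi\big)+\theta\int\ell\,Q_2(M)\\&-\int m\ell\,\big(\theta(1-2M)gr-wr-g\,v\cdot\nabla\theta\big).\end{aligned}$$

The relations $\theta h_M=\mu-e$ and $\chi=\theta g+h_Mw$ give

$$h_M\partial_t\theta-\partial_t\mu=-\theta\,\partial_th_M,\qquad h_M\mathcal Tw-\mathcal T\chi=-\theta\,\mathcal Tg-g\,v\cdot\nabla\theta-wr.$$

Since $\mathcal Tm=(1-2M)mr$, we are left with

$$\mathcal H'(0)\ell=-\theta\int\ell\,\big(\partial_tM+\mathcal T(mg)-Q_2(M)\big)\,dv,$$

which vanishes by (9). ∎

The proof of Theorem 1 is now complete.

## 4 Conclusion

The energy-transport system describes all weak solutions of (1) with data near a local equilibrium, throughout the lifespan of its classical solution. Several questions remain.

Proposition 9 is proved by compactness and gives no rate. We do not treat initial layers, or the limit after a possible breakdown of the classical solution. Non-parabolic bands, elastic rates growing more slowly than $|v|$, and the singular kernel of monochromatic optical phonons fall outside our assumptions. Finally, the Pauli bound $f\le1$ is what controls the entropy current through (A). The corresponding large-data limit for the classical gas of [11] would need another argument.

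## Appendix A. Elementary inequalities

*Proof of Lemma 3.* Hölder's inequality gives

$$\int_{|v|>R}|v|^\alpha f^{9/10}dv\le CE_f^{9/10}R^{\alpha-3/2}\qquad(\alpha=0,1).$$

The ball $\{|v|\le R\}$ contributes at most $CR^3$ to $\int f^{9/10}$. The choice $R=E_f^{1/5}$ proves (A).

For $0\le u\le1$ we have $\int u(v_*)|v-v_*|^{-1}dv_*\le C(\int u)^{2/3}$. With (4) and (A), this gives (B).

For $i=1$, (C) follows from (A), (B) and $\int G_1\,dv\le\int Bff_*$. For $i=0,2$ we have $A_i\le C\langle v\rangle$ and $\int G_i\le C\int\langle v\rangle f$, because the shell $\{\tilde v:|\tilde e-e|\le\omega\}$ has volume at most $C\langle v\rangle$. The bound on $\mathcal W$ follows in the same way.

The first part of (D) comes from $s''\ge4$. For the second, convex duality shows that the integrand of $\eta$ is at least

$$f\psi-\log(1-M+M\exp\psi)\ge(f-M)\psi-M\psi^2\exp|\psi|\qquad\text{for every }\psi\in\mathbb R.$$

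Take $\psi=\tau\langle v\rangle^2\operatorname{sign}(f-M)$, where $0<\tau\le\tau_0$ and $\tau_0$ is small. Then $\int\langle v\rangle^2|f-M|\le\eta/\tau+C\tau$. We choose $\tau=\min(\tau_0,\eta^{1/2})$.

We turn to (E). On $\{|v|\le1\}$, $M$ stays away from $0$ and $1$, so $|s(f)-s(M)|\le C|f-M|$. The Cauchy–Schwarz inequality and (D) bound this region by $C\eta^{1/2}$. On $\{|v|>1\}$, when $\eta\le1$, we use

$$\int|s(f)-s(M)|\le\eta+C\int\langle v\rangle^2|f-M|.$$

When $\eta\ge1$, we use (A) and $E_f\le C\eta$. ∎

## Appendix B. The cell problem

Let $X_p$ be the space with norm $\|g\|_p=\operatorname{ess\,sup}\langle v\rangle^{-p}|g|$. We have

$$\mathcal C_Mg=\int B\,k\,[g]\,dz\,d\sigma,\qquad k=\frac{M_*(1-M')(1-M_*')}{1-M}.$$

Locally uniformly in $(\mu,\theta)$, the function $k$ and its derivatives in $(\mu,\theta)$ are $O(\exp(-c|v_*|^2))$. So is its derivative under a common translation of the four velocities. Since $\langle v'\rangle,\langle v_*'\rangle\le\langle v\rangle\langle v_*\rangle$, assumption (4) shows that

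$$\mathcal C_M:X_p\to X_{p-1}\ \text{ is bounded and depends smoothly on }(\mu,\theta),\qquad p\ge0.\tag{18}$$

*Proof of Lemma 4.* We have $|v|/\nu\le C$ and $|\nabla(v/\nu)|\le C/|v|$. This settles the claims about $w$. It also settles the case $\kappa=0$, where $g=-r/\nu$ and $\chi=-v\cdot\nabla\phi/\nu$. Assume now that $\kappa>0$.

*Invertibility.* Write $\mathcal C_M=\nu_1-\mathcal K$, where $\nu_1=\int Bk\,dz\,d\sigma$ is positive, bounded and continuous. For $\tau\in[0,1]$, set $\mathcal L^\tau=\nu+\kappa\nu_1-\tau\kappa\mathcal K$. The function $\nu+\kappa\nu_1$ is comparable to $\langle v\rangle$, so $\mathcal L^0:X_p\to X_{p+1}$ is invertible. Since $\mathcal C_M\ge0$ in $L^2(m\,dv)$,

$$\int\nu mg^2\le\int mg\,\mathcal L^\tau g\le C\|g\|_p\|\mathcal L^\tau g\|_{p+1}.\tag{19}$$

We claim that, for every $\delta>0$,

$$\|\mathcal Kg\|_{p+1}\le\delta\|g\|_p+C_\delta\Big(\int\nu mg^2\Big)^{1/2}.\tag{20}$$

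Large $v$ are handled by $|\mathcal Kg|\le C\langle v\rangle^{p-1}\|g\|_p$. For bounded $v$, the region of large $z$ contributes an arbitrarily small multiple of $\|g\|_p$.

For fixed $\sigma$, the maps $z\mapsto v'-v$ and $z\mapsto v_*'-v$ have nonzero Jacobian almost everywhere. The remaining part of $|\mathcal Kg|$ is therefore at most $\pi\star|g|$, for some compactly supported $\pi\in L^1$. Split $\pi$ into a bounded function and a function that is small in $L^1$. As $1/\nu$ is locally integrable, (20) follows.

Together, (19) and (20) give $\|g\|_p\le C\|\mathcal L^\tau g\|_{p+1}$, uniformly in $\tau$. By the method of continuity, $\mathcal L_M:X_p\to X_{p+1}$ is invertible. By (18), its inverse is smooth in $(\mu,\theta)$. Thus $g$ is of class $C^1$ in $(t,x)$ with values in $X_2$, and $\mathcal C_Mg$ is of class $C^1$ with values in $X_1$. Both are odd, because $\mathcal L_M$ commutes with orthogonal transformations.

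*Derivatives in $v$.* For $|y|\le1$, let $g^y=g(\cdot+y)$, and use the same notation for other functions. Translating (8) gives

$$\mathcal L_M(g^y-g)=-(r^y-r)-(\nu^y-\nu)g^y-\kappa\int B\,(k^y-k)\,[g^y]\,dz\,d\sigma.$$

The right-hand side is $O(|y|)$ in $X_2$. Hence $\|\nabla_vg\|_1\le C$, and then $\|\nabla_v\mathcal C_Mg\|_1\le C$.

For $|v|\le1$, the claims about $\chi$ follow from its definition. For $|v|\ge1$, they follow from (8), which cancels the terms of quadratic growth:

$$\chi=-\frac{v\cdot\nabla\phi+\kappa\theta\,\mathcal C_Mg}\nu.\qquad∎$$

## Appendix C. Existence of weak solutions

The construction follows Dolbeault [7] and Lions [16]. We fix $\varepsilon$ and $T$.

*Approximation.* Replace $B$, $\nu$ and $p$ by $B\mathbf 1_{|z|\le k}$, $\min(\nu,k)$ and $p\mathbf 1_{|v|,|\tilde v|\le k}$. As in [8], use a double convolution in the potential:

$$U^k=\varphi_k\star\varphi_k\star(-\Delta)^{-1}(\rho-n),$$

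where $\varphi_k$ is an even mollifier. The total collision operator $Q$ is then Lipschitz in $L^1$ on $\{0\le f\le1\}$. Moreover, $0\le Q(f)+\Lambda f\le\Lambda$ for $\Lambda$ large.

For a given smooth field, a contraction along characteristics yields a unique solution with values in $[0,1]$. It conserves mass, has finite energy and depends continuously on the field. The map from the given field to $\nabla U^k$ is compact, by mollification and the continuity equation. Schauder's theorem gives a solution $f^k$. It satisfies (7) with equality, with the truncated $\mathcal W$ and the field energy $\frac12\|\varphi_k\star\nabla(-\Delta)^{-1}(\rho-n)\|_2^2$.

*Compactness.* By Lemma 3, the energies are bounded, and the collision terms and $f^k\nabla U^k$ are bounded in $L^1$. We use the following averaging lemma [4, 17]. Suppose that $f^k$ is bounded in $L^1\cap L^\infty$ and that

$$(\varepsilon\partial_t+v\cdot\nabla_x)f^k=\alpha^k+\operatorname{div}_v\beta^k,$$

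with $\alpha^k$ and $\beta^k$ bounded in $L^1$. Then the averages against $C_c^\infty(\mathbb R^3_v)$ are relatively compact in $L^1_{t,x}$.

Along a subsequence, therefore, $f^k(t,x,\cdot)\rightharpoonup f(t,x,\cdot)$ weakly-$*$ for a.e. $(t,x)$. The energy bound controls the velocity tails. Thus $\rho_{f^k}$ and $\nabla U^k$ converge strongly, and we can pass to the limit in the force term, $Q_0$, $Q_2$ and $\mathcal W$.

*The operator $Q_1$.* Test it against a function supported in $\{|v|\le R_0\}$. Consider a shell $Z<|z|\le2Z$ with $Z\ge4R_0+1$. By (4), its contribution is at most $CZ^2$. On this shell the total energy of the colliding pair is at least $cZ^2$, so by (B) the contribution is also at most $CE_f^{7/5}Z^{-2}$. Interpolation gives the bound $CE_fZ^{-6/7}$. Large $z$ are thus uniformly negligible in $L^1_{t,x}$.

For bounded $z$, the quartic terms in $a_1-b_1$ cancel. After the collision symmetries, the quadratic terms are tensor products, and the cubic terms have the form $\int\Psi ff_*f'$ with $\Psi\in L^1$ compactly supported. By density we may take $\Psi=\Psi_1(v,v_*)\Psi_2(\sigma)$ smooth.

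The Fourier transform of $\Psi_2\,d\sigma$ vanishes at infinity. Hence, for each $|z|>0$, the integral $\int\Psi_2(\sigma)f^k(v')\,d\sigma$ converges strongly in $L^2_{\rm loc}$ as a function of $v+v_*$. Since $f^kf^k_*\rightharpoonup ff_*$, the cubic terms converge.

The limit $f$ therefore solves (1). The equation gives $f^k(t)\rightharpoonup f(t)$ for every $t$, and (7) follows by lower semicontinuity. Continuity in time with values in $L^1$ follows from [6] and the energy bound. A diagonal argument in $T$ gives a global solution.
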